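# Powers of $e$ modulo one, Mahler's problem, and partial sums of the harmonic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $c>0$, we show that $e^n$ lies within $e^{-cn}$ of an integer for only $O(x^{1/(1+c)+\varepsilon})$ integers $n\le x$. The same holds for $\xi e^{P(n)}$, with $\xi\ne0$ real and $P$ a rational polynomial. As an application, the Boas–Wrench formula for the number of terms of the harmonic series needed to exceed $A$ is correct for all but $O(x^{1/2+\varepsilon})$ integers $A\le x$. The proofs use an interpolation determinant and a Wronskian.

*Key words and phrases.* Mahler's problem, distribution modulo one, harmonic series, Euler's constant, interpolation determinant.

*2020 Mathematics Subject Classification.* Primary 11J82; Secondary 11J71, 11B83.

Write $\|y\|$ for the distance from a real number $y$ to the nearest integer. A problem going back to Mahler [8], [9] (see also [12] and [4], Chapter 10) asks whether there is a constant $c$ such that
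$$
\|e^n\|>e^{-cn} \tag{1}
$$
for all positive integers $n$. Mahler [9] obtained $\|e^n\|>n^{-33n}$ for large $n$. The constant $33$ has since been lowered, for instance to $19.183$ by Wielonsky [13], but the factor $\log n$ in the exponent remains. The recent theorem that $\log a$ has irrationality exponent $2$ for rational $a>1$ [7] does not apply here, because it concerns a fixed $a$.

For a given $c>0$, the classical measure of linear independence for fixed powers of $e$ [1] implies that the exceptions to (1) have density zero. Our main result, Theorem 2, bounds the number of exceptions $n\le x$ by
$$
O\bigl(x^{1/(1+c)+\varepsilon}\bigr).
$$
We know of no earlier bound of this kind. It saves a power of $x$ for every $c>0$, and the exponent tends to zero as $c$ grows. We also improve the order of magnitude in Mahler's estimate outside a set of $O((\log x)^8)$ integers (Theorem 3).

These results allow an arbitrary real factor in front of $e^n$. They therefore apply to a conjectural formula involving Euler's constant $\gamma$, with no arithmetic information about $\gamma$ (Section 6).

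We fall short of proving that the exceptional sets are finite. **Mahler's problem and the Boas–Wrench formula are settled here only outside the thin sets just described.** All the results are unconditional.

The determinant we use belongs to the methods of Bombieri–Pila [3] and Laurent [6]. The idea of differentiating along nearby solutions of a differential equation, and then expanding in their distances from the true solution, is taken from [10]. The Wronskian argument is of the kind familiar from the Siegel–Shidlovsky theory. All the lemmas needed are proved below.

## Contents

1. A matrix of integers
2. Estimating the minors
3. Near-integer values in short intervals
4. Counting the exceptions
5. Logarithms of integers and perfect powers
6. The formula of Boas and Wrench
7. Concluding remarks

References

## 1. A matrix of integers

In Sections 1 and 2, $\varphi\in\mathbb Q[z]$ is a polynomial of degree $g\ge1$, and $v$ is a positive integer with $v\varphi'\in\mathbb Z[z]$. Let $d$ and $L$ be positive integers satisfying
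$$
L\ge3gd. \tag{2}
$$
The set of pairs of integers
$$
J=\{(k,l):0\le k<d,\ \ 0\le l<(d-k)L\}
$$
has
$$
M=\frac{d(d+1)}2\,L
$$
elements.

Let $h_1,\dots,h_m$ be distinct integers, and let $a_1,\dots,a_m$ be non-zero integers. The solution of $y'=\varphi'y$ passing through the point $(h_i,a_i)$ is
$$
F_i(z)=a_ie^{\varphi(z)-\varphi(h_i)}.
$$
Consider the matrix $E$ with entries
$$
E_{(i,s),(k,l)}=v^s\,\frac{\mathrm d^s}{\mathrm dz^s}\bigl(z^lF_i(z)^k\bigr)\Big|_{z=h_i}. \tag{3}
$$
Its rows are indexed by $1\le i\le m$, $0\le s<L$, and its columns by $(k,l)\in J$.

**Lemma 1.** *The entries of $E$ are integers.*

*Proof.* The derivation
$$
D=v\frac\partial{\partial z}+v\varphi'(z)\,y\frac\partial{\partial y}
$$
maps $\mathbb Z[z,y]$ into itself. Since $F_i'=\varphi'F_i$, the entry (3) is the value of $D^s(z^ly^k)$ at the integer point $(h_i,a_i)$. ∎

**Lemma 2.** *If $m\ge d(d+1)$, then $E$ has rank $M$.*

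*Proof.* Suppose that the columns are linearly dependent. Then there are polynomials $Q_0,\dots,Q_{d-1}$, not all zero, with $\deg Q_k<(d-k)L$, such that for each $i$ the function
$$
G_i(z)=\sum_{k=0}^{d-1}Q_k(z)F_i(z)^k
$$
vanishes at $h_i$ to order at least $L$.

Let $K$ be the set of those $k$ for which $Q_k\ne0$, and let $r\le d$ be its cardinality. Since $e^\varphi$ is transcendental over $\mathbb C(z)$, the entire functions $f_k=Q_ke^{k\varphi}$, $k\in K$, are linearly independent over $\mathbb C$. Hence their Wronskian $W$ is not identically zero.

We have $f_k^{(j)}=Q_{k,j}e^{k\varphi}$, where $Q_{k,j}$ is a polynomial of degree at most $\deg Q_k+j(g-1)$. Thus $W$ is a nowhere vanishing exponential multiplied by the non-zero polynomial
$$
W_0=\det(Q_{k,j})_{k\in K,\ 0\le j<r},
$$
and
$$
\deg W_0\le\sum_{k\in K}\deg Q_k+(g-1)\frac{r(r-1)}2<M+\frac{gd^2}2. \tag{4}
$$

On the other hand,
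$$
G_i=\sum_{k\in K}\lambda_i^kf_k,\qquad\text{where}\quad\lambda_i=a_ie^{-\varphi(h_i)}\ne0.
$$
Replacing one of the $f_k$ by $G_i$ therefore multiplies $W$ by a non-zero constant. All of $G_i,G_i',\dots,G_i^{(r-1)}$ vanish at $h_i$ to order at least $L-d$, so $W_0$ does too. Comparing with (4) and using (2), we get
$$
\frac23\,mL\le m(L-d)<\frac{d(d+1)L}2+\frac{dL}6\le\frac23\,d(d+1)L.
$$
This contradicts $m\ge d(d+1)$. ∎

## 2. Estimating the minors

We begin with an elementary count.

**Lemma 3.** *Let $\alpha,\beta>0$, and let $S$ be a set of $M$ pairs of non-negative integers. Then*
$$
\frac1M\sum_{(b,t)\in S}(\alpha b+\beta t)\ge\frac23\sqrt{2\alpha\beta M}-\frac{\alpha+\beta}2.
$$

*Proof.* The squares $[b,b+1]\times[t,t+1]$, $(b,t)\in S$, cover a part of the first quadrant of area $M$. The integral of $\alpha x+\beta y$ over this part is
$$
\sum_{(b,t)\in S}(\alpha b+\beta t)+M\,\frac{\alpha+\beta}2.
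$$
Among subsets of the quadrant of area $M$, the integral is least for the triangle $\alpha x+\beta y\le w$, where $w=\sqrt{2\alpha\beta M}$. Its value there is $\frac23wM$. ∎

Now let $\xi\ne0$ be real and put
$$
F(z)=\xi e^{\varphi(z)}.
$$
For real numbers $\nu>0$ and $0<\kappa<1$, define
$$
\Omega(d,\nu,\kappa)=\frac{2d}3\Bigl(\sqrt{\nu(1-\kappa)}-1\Bigr)-\frac{\nu+1}2. \tag{5}
$$

**Lemma 4.** *Let $R>1$. Suppose that*
$$
|F(z)|\le R^L\qquad\text{for}\quad|z|\le R, \tag{6}
$$
*and that*
$$
|h_i|+1\le\frac{R^\kappa}2,\qquad\biggl|\frac{a_i}{F(h_i)}-1\biggr|\le R^{-\nu L}\qquad\text{for}\quad i=1,\dots,m. \tag{7}
$$
*Then every $M\times M$ minor $\Delta$ of $E$ satisfies*
$$
|\Delta|^{1/(LM)}\le4vL\cdot R^{-\Omega(d,\nu,\kappa)}. \tag{8}
$$

*Proof.* Put $\delta_i=a_i/F(h_i)-1$, so that $F_i=(1+\delta_i)F$. Write
$$
z^lF(z)^k=\sum_{t=0}^\infty p_t(k,l)z^t.
$$
By (6) and Cauchy's inequality, $|p_t(k,l)|\le R^{kL+l-t}$. Expanding $(1+\delta_i)^k$ by the Binomial Theorem gives
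$$
E_{(i,s),(k,l)}=\sum_{b=0}^{d-1}\sum_{t=0}^\infty U_{(i,s),(b,t)}\,V_{(b,t),(k,l)}, \tag{9}
$$
where
$$
U_{(i,s),(b,t)}=v^s\delta_i^b\,\frac{\mathrm d^s}{\mathrm dz^s}z^t\Big|_{z=h_i},\qquad V_{(b,t),(k,l)}=\binom kb p_t(k,l).
$$
Cauchy's inequality on the circle $|z-h_i|=1$ bounds the derivative here by $s!\,(|h_i|+1)^t$. Hence (7) and $s<L$ yield
$$
|U_{(i,s),(b,t)}|\le(vL)^L\,2^{-t}R^{-\nu Lb+\kappa t},\qquad|V_{(b,t),(k,l)}|\le2^dR^{kL+l-t}. \tag{10}
$$
In particular, the series (9) converges absolutely.

Keep only the $M$ rows belonging to $\Delta$. Truncate (9) in $t$, apply the Cauchy–Binet formula, and pass to the limit. This gives
$$
|\Delta|\le\sum_S|\det U_S|\,|\det V_S|,
$$
where $S$ runs over the sets of $M$ pairs $(b,t)$ with $0\le b<d$ and $t\ge0$, and $U_S$, $V_S$ are the corresponding square submatrices. By (10), the term belonging to $S$ is at most
$$
M!^2\,\bigl(2^d(vL)^L\bigr)^M\,R^{L(\Sigma_J-\Sigma_S)}\prod_{(b,t)\in S}2^{-t}, \tag{11}
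$$
where
$$
\Sigma_J=\sum_{(k,l)\in J}\Bigl(k+\frac lL\Bigr),\qquad\Sigma_S=\sum_{(b,t)\in S}\Bigl(\nu b+\frac{1-\kappa}L\,t\Bigr).
$$

For the first sum we have
$$
\Sigma_J\le\sum_{k=0}^{d-1}(d-k)L\Bigl(k+\frac{d-k}2\Bigr)=\frac L2\sum_{k=0}^{d-1}(d^2-k^2)=\frac{4d-1}6\,M<\frac{2d}3\,M.
$$
For the second, take $\alpha=\nu$ and $\beta=(1-\kappa)/L$ in Lemma 3. Since $2M/L\ge d^2$ and $\beta<1$,
$$
\Sigma_S\ge\Bigl(\frac{2d}3\sqrt{\nu(1-\kappa)}-\frac{\nu+1}2\Bigr)M.
$$
Thus $\Sigma_J-\Sigma_S\le-M\,\Omega(d,\nu,\kappa)$ for every $S$. Moreover,
$$
\sum_S\prod_{(b,t)\in S}2^{-t}\le\frac1{M!}\biggl(\sum_{b=0}^{d-1}\sum_{t=0}^\infty2^{-t}\biggr)^M=\frac{(2d)^M}{M!}.
$$
Summing (11) over $S$, and using $M!\le M^M$ and $2d\le2^d$, we obtain
$$
|\Delta|^{1/M}\le4^dM\,(vL)^L\,R^{-L\Omega(d,\nu,\kappa)}.
$$
Finally, (2) gives $4^d\le2^L$ and $M\le L^3/9\le2^L$, and (8) follows. ∎

## 3. Near-integer values in short intervals

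**Theorem 1.** *Let $F=\xi e^\varphi$, $g$ and $v$ be as above. Let $R>1$, $\nu>0$ and $0<\kappa<1$, and let $d,L$ be positive integers. Assume (2), (6) and*
$$
4vL\le R^{g+1},\qquad\Omega(d,\nu,\kappa)>g+1. \tag{12}
$$
*Then fewer than $d(d+1)$ integers $h$ satisfy*
$$
|h|+1\le\frac{R^\kappa}2\qquad\text{and}\qquad\|F(h)\|\le R^{-\nu L}|F(h)|.
$$

*Proof.* Suppose that $h_1,\dots,h_m$ are distinct such integers, with $m=d(d+1)$. Let $a_i$ be an integer nearest to $F(h_i)$. Then (7) holds, and $a_i\ne0$ because $R^{-\nu L}<1$.

By Lemmas 1 and 2, some $M\times M$ minor of $E$ is a non-zero integer. By Lemma 4 and (12), its absolute value is less than $1$. This is a contradiction. ∎

*Remark.* If $\nu(1-\kappa)>1$, then the second condition in (12) holds for all large $d$. This inequality is what determines the exponent in Theorem 2.

From now on, $P\in\mathbb Q[z]$ is a polynomial of degree $g\ge1$ with positive leading coefficient, and $\xi\ne0$ is real. For $c>0$ we study the inequality
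$$
\bigl\|\xi e^{P(n)}\bigr\|\le e^{-cP(n)}. \tag{13}
$$

**Lemma 5.** *There are positive constants $C$ and $x_0$, depending only on $P$ and $\xi$, with the following property. Let $x\ge x_0$ and $R=x/\log x$. Suppose that $c>0$, $\nu>0$, $0<\kappa<1$ and a positive integer $d$ satisfy*
$$
\nu\le(1+c)\Bigl(1-\frac C{\log x}\Bigr),\qquad R^\kappa\ge4,\qquad d\le\log x,\qquad\Omega(d,\nu,\kappa)>g+1. \tag{14}
$$
*Then the number of integers $n\in[x,2x]$ satisfying (13) is at most*
$$
d(d+1)\Bigl(\frac{4x}{R^\kappa}+1\Bigr). \tag{15}
$$

*Proof.* The integers in $[x,2x]$ can be covered by at most $4x/R^\kappa+1$ intervals $[n_0,n_0+R^\kappa/4]$, with $n_0$ an integer in $[x,2x]$. It suffices to show that each interval contains fewer than $d(d+1)$ solutions.

Fix $n_0$ and put
$$
\varphi(z)=P(n_0+z),\qquad F=\xi e^\varphi,\qquad N=P(n_0).
$$
Let $v$ be the least common denominator of the coefficients of $P$. Then $v\varphi'\in\mathbb Z[z]$.

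For large $x$ we have $N\asymp x^g$, and $\varphi(z)-N=O(x^{g-1}R)$ on the disc $|z|\le R$. So there is a constant $C_1=C_1(P,\xi)$ such that
$$
|\varphi(z)-N|\le\frac{C_1N}{\log x},\qquad\bigl|\log|F(z)|-N\bigr|\le\frac{C_1N}{\log x}\qquad\text{for}\quad|z|\le R. \tag{16}
$$
Choose
$$
L=\biggl\lceil\frac N{\log R}\Bigl(1+\frac{C_1}{\log x}\Bigr)\biggr\rceil.
$$
Then (6) holds. Since $L\asymp x^g/\log x$ and $d\le\log x$, condition (2) and the first condition in (12) hold for large $x$. The second condition in (12) is part of (14).

For large $x$ we also have $\log R\le N/\log x$, and so
$$
L\log R\le N\Bigl(1+\frac{C_1+1}{\log x}\Bigr).
$$
With $C=2C_1+1$, the first inequality in (14) now implies
$$
\nu L\log R\le(1+c)N\Bigl(1-\frac{C_1}{\log x}\Bigr). \tag{17}
$$

Let $n=n_0+h$ be a solution of (13) with $0\le h\le R^\kappa/4$. Then $h+1\le R^\kappa/2$, and by (16) and (17),
$$
\frac{\|F(h)\|}{|F(h)|}\le\exp\bigl(-c\varphi(h)-\log|F(h)|\bigr)\le\exp\biggl(-(1+c)N\Bigl(1-\frac{C_1}{\log x}\Bigr)\biggr)\le R^{-\nu L}.
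$$
Theorem 1 completes the proof. ∎

## 4. Counting the exceptions

**Theorem 2** (Main Theorem). *Let $P\in\mathbb Q[z]$ be a non-constant polynomial with positive leading coefficient, and let $\xi\ne0$ be real. For all $c>0$ and $\varepsilon>0$, the number of positive integers $n\le x$ such that*
$$
\bigl\|\xi e^{P(n)}\bigr\|\le e^{-cP(n)}
$$
*is*
$$
O\bigl(x^{1/(1+c)+\varepsilon}\bigr).
$$
*The implied constant depends only on $P$, $\xi$, $c$ and $\varepsilon$.*

*Proof.* Choose $\kappa>0$ with
$$
\frac1{1+c}<1-\kappa<\frac1{1+c}+\varepsilon,
$$
and then choose $\nu$ with
$$
\frac1{1-\kappa}<\nu<1+c.
$$
Since $\nu(1-\kappa)>1$, we can fix $d$ such that $\Omega(d,\nu,\kappa)>g+1$.

For all large $x$, conditions (14) hold. Lemma 5 then bounds the number of solutions in $[x,2x]$ by $O(x^{1-\kappa}\log x)$. Summing over dyadic intervals proves the theorem. ∎

*Example.* Take $\xi=1$ and $P(z)=z$. The inequality $\|e^n\|>e^{-n}$ fails for at most $O(x^{1/2+\varepsilon})$ integers $n\le x$. Given $\delta>0$, Mahler's inequality (1) with $c=1/\delta$ fails for at most $O(x^\delta)$ of them.

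The constants in Lemma 5 do not depend on $c$. We may therefore let $c$ tend to zero or to infinity with $x$.

**Theorem 3.** *Let $P$ and $\xi$ be as in Theorem 2. Among the integers $3\le n\le x$, all but $O(x/\log x)$ satisfy*
$$
\bigl\|\xi e^{P(n)}\bigr\|>\exp\Bigl(-5P(n)\,\frac{\log\log n}{\log n}\Bigr), \tag{18}
$$
*and all but $O((\log x)^8)$ satisfy*
$$
\bigl\|\xi e^{P(n)}\bigr\|>\exp\Bigl(-P(n)\,\frac{\log n}{\log\log n}\Bigr). \tag{19}
$$

*Proof.* Let $x$ be large, and put $R=x/\log x$ and $\rho=(\log\log x)/\log x$.

An integer $n\in[x,2x]$ violating (18) satisfies (13) with $c=4\rho$. In Lemma 5 take
$$
\nu=(1+c)\Bigl(1-\frac C{\log x}\Bigr),\qquad R^\kappa=(\log x)^3,\qquad d=\lfloor\log x\rfloor.
$$
Then $\kappa=(3+o(1))\rho$ and $\nu(1-\kappa)=1+(1+o(1))\rho$. Hence
$$
\Omega(d,\nu,\kappa)=\Bigl(\frac13+o(1)\Bigr)\log\log x,
$$
and (14) holds. The bound (15) is $O(x/\log x)$.

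An integer $n\in[x,2x]$ violating (19) satisfies (13) with $c=1/\rho$. This time take
$$
\nu=c,\qquad\kappa=1-\frac4c,\qquad d=\lfloor c\rfloor.
$$
For large $x$ we have $C(1+c)<\log x$, which gives the first inequality in (14). The next two are clear, and
$$
\Omega(d,\nu,\kappa)=\frac{2d}3-\frac{c+1}2=\frac c6+O(1)
$$
gives the last. Since
$$
\frac x{R^\kappa}=R^{4/c}\log x\le(\log x)^5,
$$
the bound (15) is $O((\log x)^7)$.

In both cases it remains to sum over dyadic intervals. ∎

*Remark.* For $\xi=1$ and $P(z)=z$, inequality (19) reads
$$
\|e^n\|>n^{-n/\log\log n}.
$$
Outside the exceptional set, this is stronger for large $n$ than any bound of the form $n^{-Cn}$ with fixed $C>0$.

## 5. Logarithms of integers and perfect powers

Mahler's problem can also be phrased in terms of $\|\log a\|$. The integer $a$ nearest to $e^n$ satisfies $\|\log a\|\le1/a$, so this inequality has at least $\log X+O(1)$ solutions $a\le X$. Any increase in the exponent reduces the count to a smaller power of $\log X$.

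**Theorem 4.** *For all $c>0$ and $\varepsilon>0$, the number of positive integers $a\le X$ with $\|\log a\|\le a^{-1-c}$ is*
$$
O\bigl((\log X)^{1/(1+c)+\varepsilon}\bigr).
$$

*Proof.* Fix $0<c'<c$. Let $a$ be a large solution, and let $n$ be the integer nearest to $\log a$. Then
$$
|e^n-a|=a\,\bigl|e^{n-\log a}-1\bigr|\le2a^{-c}\le e^{-c'n}<\frac12.
$$
Thus $n$ determines $a$. Also $n\le\log X+1$ and $\|e^n\|\le e^{-c'n}$. Apply Theorem 2 with $c'$ close to $c$. ∎

**Theorem 5.** *Let $P$ be as in Theorem 2, let $\xi>0$, and fix an integer $k\ge2$. For every $\varepsilon>0$, the integer $\lfloor\xi e^{P(n)}\rfloor$ is a $k$-th power for at most $O(x^{1/k+\varepsilon})$ positive integers $n\le x$.*

*Proof.* Put $y=\xi^{1/k}e^{P(n)/k}$. If $n$ is large and $\lfloor y^k\rfloor=a^k$ with $a>0$, then
$$
0\le(y-a)a^{k-1}\le y^k-a^k<1.
$$
Hence $\|y\|=O(y^{-(k-1)})$. Apply Theorem 2 to $\xi^{1/k}$ and $P/k$, with $c<k-1$ close to $k-1$. ∎

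## 6. The formula of Boas and Wrench

Let $H_k=1+\frac12+\dots+\frac1k$, and let $n_A$ be the least $k$ with $H_k>A$. Boas and Wrench [2] showed that
$$
n_A=\Bigl\lfloor e^{A-\gamma}+\frac12\Bigr\rfloor \tag{20}
$$
unless $e^{A-\gamma}$ is very close to half an odd integer. Formula (20) is conjectured to hold for every positive integer $A$ (see [11]).

We need a weak form of an inequality of DeTemple [5].

**Lemma 6.** *For $k\ge1$,*
$$
0<H_k-\gamma-\log\Bigl(k+\frac12\Bigr)<\frac1{2k^2}. \tag{21}
$$

*Proof.* The sequence $u_k=H_k-\log(k+\frac12)$ tends to $\gamma$. For $j\ge2$, the difference
$$
u_{j-1}-u_j=\log\frac{2j+1}{2j-1}-\frac1j=\sum_{i=1}^\infty\frac2{(2i+1)(2j)^{2i+1}}
$$
lies strictly between $0$ and $j^{-3}$. Summing over $j>k$ gives (21). ∎

**Theorem 6.** *For every $\varepsilon>0$, formula (20) holds for all but $O(x^{1/2+\varepsilon})$ positive integers $A\le x$.*

*Proof.* Let $A$ be large, and put $y=e^{A-\gamma}$ and $k=\lfloor y+\frac12\rfloor$. Then
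$$
k-\frac12\le y<k+\frac12.
$$
The lower bound in (21) gives $H_k>\gamma+\log y=A$, so $n_A\le k$.

If (20) fails, then $H_{k-1}>A$. The upper bound in (21) then gives
$$
0\le\log y-\log\Bigl(k-\frac12\Bigr)<\frac1{2(k-1)^2}.
$$
Consequently $2y-(2k-1)=O(1/k)$, and so
$$
\bigl\|2e^{-\gamma}e^A\bigr\|=O(e^{-A}).
$$
Apply Theorem 2 with $\xi=2e^{-\gamma}$, $P(z)=z$, and $c<1$ close to $1$. ∎

The same reasoning limits how often a harmonic number can be unusually close to an integer.

**Theorem 7.** *For $0<c\le1$ and $\varepsilon>0$, the number of positive integers $k\le X$ with $\|H_k\|\le k^{-1-c}$ is*
$$
O\bigl((\log X)^{1/(1+c)+\varepsilon}\bigr).
$$

*Proof.* Let $k$ be a large solution, and let $A$ be the integer nearest to $H_k$. By (21) and $c\le1$,
$$
\Bigl|A-\gamma-\log\Bigl(k+\frac12\Bigr)\Bigr|\le2k^{-1-c}.
$$
Hence $A\le\log X+O(1)$ and
$$
2e^{-\gamma}e^A-(2k+1)=O(e^{-cA}).
$$
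In particular, $A$ determines $k$. Apply Theorem 2 with $\xi=2e^{-\gamma}$, $P(z)=z$, and an exponent $c'<c$ close to $c$. ∎

## 7. Concluding remarks

The base $e$ enters through Lemma 1: every solution of $y'=\varphi'y$ through an integer point has rational derivatives at that point. Some such input is necessary, since the analogue of Theorem 2 for the powers of $2$ is false.

For general $\xi$, the bound in Theorem 2 cannot be replaced by a constant. To see this, take $P(z)=z$ and define
$$
n_1=1,\qquad n_{j+1}=\lceil(1+c)n_j\rceil+2.
$$
For an integer $a_j$, the condition $|\xi e^{n_j}-a_j|\le e^{-cn_j}$ defines a closed interval of $\xi$. After multiplication by $e^{n_{j+1}}$, this interval has length at least $2e^2$. It therefore contains an interval of the same kind for $n_{j+1}$. Starting from $a_1=2$, the nested intervals produce a number $\xi>0$ for which (13) has $\gg\log x$ solutions $n\le x$.

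So a complete solution of Mahler's problem must use the particular value $\xi=1$, and a complete proof of (20) must use the value $\xi=2e^{-\gamma}$. When $\xi=1$, the integer point $(0,1)$ is available on the curve $y=e^z$. However, its abscissa is at distance $n$ from that of the point under study, while Lemma 5 compares only points whose abscissae differ by $o(n)$. Our argument does not bridge this gap.
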